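\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dimB}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\dimPH}{\dim_{\mathrm{PH}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\title[The barcode of tubes]{The persistence barcode of tubes about an arbitrary compact set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The topology of the tubes about a compact set $A\subset\R^d$ is recorded by its \v{C}ech barcode.
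We prove that the lengths of the bars between radii $r$ and $2r$, raised to the power $(d-1)/2$, have a sum bounded in terms of the volume of the tube of radius $r$.
No regularity of $A$ is assumed, and the exponent is optimal in every homological degree from $1$ to $d-1$.
As a first application, the Betti numbers of tubes are locally integrable in the radius for all compact sets if and only if $d\le3$.
This answers a question of Guillaume.
As a second application, we prove Schweinhart's conjecture that, in every degree, the persistent homology dimension of a subset of $\R^d$ equals its upper box dimension when the latter is close enough to $d$.
\end{abstract}

\maketitle

\section{Introduction: Tube beyond the critical radius}

Let $A$ be a nonempty compact subset of $\R^d$, $d\ge2$, and let
\[
 A_r=\{x\in\R^d \mid \dist(x,A)<r\},\qquad r>0,
\]
be the tube of radius $r$ about $A$.
If $A$ is a smooth closed submanifold and $r$ is less than its critical radius, then $A_r$ retracts onto $A$ and its volume is a polynomial in $r$ (\cite{weyl},\cite{federer}).
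Beyond the critical radius, which is zero for many sets, holes of $A_r$ open and close as $r$ grows.
Each homology class lives on an interval of radii, called a bar.
The collection $\B(A)$ of all bars is the \v{C}ech barcode of $A$.

Our aim is to determine the exponents $p$ for which the total persistence
\begin{equation}\label{total}
 \sum_{I\in\B(A)}\bigl|I\cap[r,2r]\bigr|^p
\end{equation}
is controlled by the size of $A$ alone.
Here $|\cdot|$ denotes length.
The number of bars is not so controlled, even for finite subsets of a fixed ball.

Cohen-Steiner, Edelsbrunner, Harer and Mileyko \cite{csehm} bounded the total persistence of a Lipschitz function of $d$ variables for $p>d$.
This is the standard general estimate for distance functions.
For functions with $k$ bounded derivatives, the number of bars longer than $\varepsilon$ is $O(\varepsilon^{-d/k})$ by the work of Buhovsky et al.\ \cite{bpppss}, which develops a method of Yomdin \cite{yomdin}.
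A distance function is not differentiable, and two derivatives would in any case give the exponent $d/2$.
Better estimates are known for samples from generic submanifolds \cite{acd}.

We show that the answer is $p\ge(d-1)/2$, with the endpoint included.
In dimensions two and three, the same number occurs in Fu's theorem \cite{fu} on the size of the set of critical values of a distance function; see also \cite{rz} for the plane.
Those results do not count the homology classes that change at a critical value.

Two open problems depend on (\ref{total}).
The first is the case $p=1$, in which (\ref{total}) is, for finite $A$, the integral of the total Betti number of the tube.
Guillaume \cite{guillaume} obtained an integrated bound for the number of holes of planar tubes, and left open the extension to individual Betti numbers in $\R^d$ (\cite[Section 7]{guillaume}).
We will see that such a bound holds in $\R^3$ and fails in $\R^d$ for $d\ge4$.

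The second problem concerns the persistent homology dimension $\dimPH^i$ of Schweinhart \cite{schweinhart}.
In degree $i=0$ it equals the upper box dimension $\dimB$, by a theorem of Kozma, Lotker and Stupp \cite{kls} on minimal spanning trees.
Schweinhart conjectured that for every $i<d$ there is a constant $\gamma<d$ such that
\begin{equation}\label{conj}
 \dimPH^i(X)=\dimB(X)\quad\mbox{for all bounded $X\subset\R^d$ with $\dimB(X)>\gamma$}.
\end{equation}
He proved this for $d=2$, with $\gamma=3/2$.
In higher dimensions he obtained $\dimB(X)\le\dimPH^1(X)\le d$ when $\dimB(X)>d-1/2$.
We prove (\ref{conj}) for all $i$ and $d$.

Section \ref{sec:main} states the bound for (\ref{total}) and its two applications.
Section \ref{sec:examples} gives three examples, the first of which shows that the exponent is optimal.
The proofs are collected in Section \ref{sec:proofs}.

\section{Main Results}\label{sec:main}

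\subsection{Preliminaries and notation}

Homology is taken over a fixed field, and $\beta_i$ is the $i$th Betti number.
The barcode of a function $f$ is that of the family $H_*(\{f<t\})$, $t\in\R$, with the maps induced by inclusion.
We write bars as intervals $(b,e]$ and count them with multiplicity.
When the barcode is finite and the homology is constant between its endpoints, the rank of $H_i(\{f<s\})\to H_i(\{f<t\})$ is the number of bars of degree $i$ that contain $[s,t]$.

The barcode of $\dist(\cdot,A)$ is denoted by $\B(A)$, and its part in degree $i$ by $\B_i(A)$.
It is defined for every compact $A$, because the maps above have finite rank for $s<t$ \cite{cdgo}.
It is finite when $A$ is finite.
There is one unbounded bar.
All other bars end at or before $\diam A$, since $A_r$ is star-shaped for $r>\diam A$.

We use the stability theorem (\cite{cseh},\cite{cdgo}) in the following form.
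If $f$ and $g$ have this finite rank property and $\sup|f-g|\le\eta$, then in each degree there is a partial matching of their bars such that matched endpoints differ by at most $\eta$ and unmatched bars have length at most $2\eta$.

The quantity $r^{-d}\Vol(A_r)$ is comparable, up to factors depending on $d$, to the number of balls of radius $r$ needed to cover $A$.

\subsection{Total persistence and the volume of tube}

\begin{theorem}[Total persistence]\label{thm:main}
Let $d\ge2$.
There is a constant $C_d$ such that, for every nonempty compact $A\subset\R^d$ and every $r>0$,
\begin{equation}\label{main}
 \sum_{I\in\B(A)}\biggl(\frac{|I\cap[r,2r]|}{r}\biggr)^{(d-1)/2}\le C_d\,\frac{\Vol(A_r)}{r^d}.
\end{equation}
For each $1\le i\le d-1$, the inequality fails with any smaller exponent, even if $A$ is finite and the sum is restricted to $\B_i(A)$.
\end{theorem}

Each ratio in (\ref{main}) is at most one, so the inequality also holds with any larger exponent.
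It shows that at most $C_d(r/\varepsilon)^{(d-1)/2}r^{-d}\Vol(A_r)$ bars have length greater than $\varepsilon$ within $[r,2r]$.
Combining all scales gives the following.

\begin{corollary}\label{cor:total}
For $p\ge(d-1)/2$,
\begin{equation}\label{allscales}
 \sum_{I\in\B(A),\ |I|<\infty}|I|^p\le C_{d,p}\int_0^{\diam A}r^{p-d-1}\Vol(A_r)\,\dd r .
\end{equation}
\end{corollary}

\subsection{Integrated Betti numbers}

\begin{theorem}\label{thm:betti}
{\rm (i)} If $d\le3$, then for every nonempty compact $A\subset\R^d$, every $i$ and every $r>0$,
\[
 \int_r^{2r}\beta_i(A_s)\,\dd s\le C_d\,r^{1-d}\Vol(A_r).
\]

{\rm (ii)} If $d\ge4$, then no such inequality holds in any degree $1\le i\le d-1$.
Moreover, there is a compact $A\subset\R^d$ with $\int_1^2\beta_1(A_s)\,\dd s=\infty$.
\end{theorem}

\subsection{Persistent homology dimension}

For a bounded set $X\subset\R^d$, Schweinhart \cite{schweinhart} defines
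\[
 \dimPH^i(X)=\inf\Biggl\{p>0 \Bigm| \sup_{A\subset X\ \mathrm{finite}}\ \sum_{I\in\B_i(A),\ |I|<\infty}|I|^p<\infty\Biggr\}.
\]
Let
\[
 \theta_i=\min\Bigl\{i+1,\frac{d+i}{2}\Bigr\}.
\]

\begin{theorem}[Schweinhart's conjecture]\label{thm:dimension}
Let $X\subset\R^d$ be bounded, and let $1\le i\le d-1$.

{\rm (i)} $\dimPH^i(X)\le\max\{\dimB(X),(d-1)/2\}$.

{\rm (ii)} If $\dimB(X)>\theta_i$, then $\dimPH^i(X)\ge\dimB(X)$.

\noindent
Hence (\ref{conj}) holds with $\gamma=\max\{\theta_i,(d-1)/2\}\le d-1/2$.
\end{theorem}

\begin{remark}
For $d=2$ this is the threshold $3/2$ of \cite{schweinhart}.
We do not claim that $\gamma$ is the least possible threshold.
Subsets of $\R^i$ show that it cannot be less than $i$.
Section \ref{subsec:circles} shows that a term of linear order in $d$ is needed in {\rm (i)}.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Two parallel grids}\label{subsec:grids}

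For a large integer $k$, let
\[
 A=\{0,1/k,2/k,\ldots,1\}^{d-1}\times\{-1,1\}.
\]
This is the vertex set of a subdivision of the box $[0,1]^{d-1}\times[-1,1]$ into rectangular cells.
On each cell, $\dist(\cdot,A)$ is largest at the centre, where it equals half the diagonal, and it decreases along rays from the centre.
Project $A_s$ onto the box, and then push it radially out of each cell whose centre is not in $A_s$, in order of decreasing dimension.
This retracts $A_s$ onto the union of the cells whose half-diagonal is less than $s$.

Let $1\le i\le d-1$, and suppose that
\begin{equation}\label{window}
 1+\frac{i-1}{4k^2}<s^2\le1+\frac{i}{4k^2}.
\end{equation}
The retract then consists of the top and bottom faces of the box together with $K\times[-1,1]$, where $K$ is the $(i-1)$-skeleton of the grid in $[0,1]^{d-1}$.
It is homotopy equivalent to the suspension of $K$.
The boundaries of disjoint $i$-cells of the grid are independent in the reduced homology of $K$, so $\beta_i(A_s)\ge c_dk^{d-1}$.
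Thus at least $c_dk^{d-1}$ bars of degree $i$ contain the interval (\ref{window}), whose length is of order $k^{-2}$.
It follows that
\begin{equation}\label{sharp}
 \sum_{I\in\B_i(A)}|I\cap[1,2]|^p\ge c_{d,p}\,k^{d-1-2p},
\end{equation}
while $\Vol(A_1)$ stays bounded.
This proves the last assertion of Theorem \ref{thm:main}.

\subsection{A set with a non-integrable Betti number}\label{subsec:nonintegrable}

Let $E=\{0\}\cup\{c/\log k\mid k\ge2\}$ and $Y=E^{d-1}\subset\R^{d-1}$, with $c>0$ so small that $\diam Y<1$.
Let $A=Y\times\{-1,1\}$.
For $s>1$, the tube $A_s$ is the union of the two star-shaped tubes about $Y\times\{\pm1\}$.
Their intersection retracts onto $Y_\rho\times\{0\}$, where $\rho=\sqrt{s^2-1}$.
The Mayer--Vietoris sequence gives $\beta_1(A_s)=\beta_0(Y_\rho)-1$.

For small $\rho$, the number of gaps of $E$ longer than $2\rho$ is of order $(\rho\log^2\rho)^{-1}$.
Hence $\beta_0(Y_\rho)\ge c'(\rho\log^2\rho)^{1-d}$.
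Since $s\,\dd s=\rho\,\dd\rho$, we obtain $\int_1^2\beta_1(A_s)\,\dd s=\infty$ for $d\ge4$.

\subsection{Orthogonal circles}\label{subsec:circles}

Let $d=2k\ge4$, and let $X$ be the union of the unit circles of $k$ mutually orthogonal planes.
Let $A\subset X$ consist of the vertices of a regular $M$-gon on each circle.
Configurations of this kind are used in \cite{ep} to produce large Betti numbers.

The proper faces of $\conv A$ are the simplices obtained by choosing nothing, a vertex or an edge from each polygon.
If $j$ polygons are used and $l$ of them contribute an edge, the circumradius $R$ of the face satisfies
\[
 (1-R^2)^{-1}=j+l\tan^2(\pi/M).
\]
The ball bounded by the smallest circumsphere contains no other point of $A$.
Therefore, for $s<1$, the dual complex of $A_s$ \cite{dual} consists of the faces with $R<s$.

Suppose that $k<(1-s^2)^{-1}\le k+\tan^2(\pi/M)$.
Then the $M^k$ faces with $j=k$ and $l=0$ are maximal faces of the complex, of dimension $k-1$, and there are only $O(M^{k-1})$ faces of dimension $k-2$.
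Thus $\B_{k-1}(A)$ has at least $M^k-O(M^{k-1})$ bars of length at least $c_dM^{-2}$.
We conclude that $\dimPH^{k-1}(X)\ge d/4$, although $\dimB(X)=1$.

\section{Proofs}\label{sec:proofs}

We first replace the squared distance by a function $G$ with Lipschitz gradient and the same barcode.
Near a point where its gradient is small, $G$ is an explicit parabola in one direction, up to a third order error.
This removes one dimension from the problem of approximating $G$ there by polynomials.
We then count the critical points of a piecewise polynomial approximation.
The use of polynomial approximation and B\'ezout's theorem to bound topology comes from \cite{yomdin} and \cite{bpppss}.

\subsection{Notation and reductions}

By scaling, it suffices to prove (\ref{main}) for $r=1$.
We may also assume that $A$ is finite.
Indeed, a compact set is a Hausdorff limit of finite subsets, whose tubes are smaller, and by stability any finite family of its bars is a limit of families of bars of these subsets.

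Until the end of Section \ref{subsec:plane}, $A$ is finite, and
\[
 N=\Vol(A_1),\qquad n=d-1.
\]
The letters $C$ and $c$ denote positive constants that depend only on $d$.
For a grid whose mesh depends only on $d$, at most $CN$ cubes meet $A_3$.
If $1\le\rho\le2$, some union of such cubes lies between $A_\rho$ and $A_{\rho+1/10}$, and its total Betti number is at most $CN$.
Therefore,
\begin{equation}\label{long}
 \#\{I\in\B(A)\mid I\supset[\rho,\rho+1/10]\}\le CN,\qquad 1\le\rho\le2.
\end{equation}

\subsection{A differentiable function with the same barcode}

Let $\Delta$ be the simplex of probability vectors $\lambda=(\lambda_a)_{a\in A}$.
Write
\[
 \bar a_\lambda=\sum_a\lambda_aa,\qquad V(\lambda)=\sum_a\lambda_a\|a-\bar a_\lambda\|^2,
\]
and define
\[
 G(y)=\min_{\lambda\in\Delta}\bigl\{2\|y-\bar a_\lambda\|^2+V(\lambda)\bigr\}.
\]
The level sets of $G$ are the skin surfaces of Edelsbrunner \cite{skin}.
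Parts (i) and (ii) below are known properties of this construction, and the proof of (ii) is Minty's argument \cite{minty}.
We include the proofs because they set up (iii).

\begin{lemma}\label{lem:G}
{\rm (i)} $G\ge\dist(\cdot,A)^2$, and the barcode of $G$ is obtained from $\B(A)$ by squaring the endpoints.

{\rm (ii)} $G$ is differentiable, and $\nabla G$ is $4$-Lipschitz.

{\rm (iii)} Suppose that $G(y_0)\ge1/2$ and $\|\nabla G(y_0)\|\le1$.
Then there is a unit vector $v$ such that the affine function $s(y)=\langle y-y_0-\frac14\nabla G(y_0),v\rangle$ satisfies
\begin{equation}\label{ridge}
 \bigl|\langle\nabla G(y),v\rangle+4s(y)\bigr|\le20d\,\|y-y_0\|^2,\qquad y\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
(i) For $\kappa=1,2$, let
\[
 F_\kappa(y,\lambda)=\kappa\|y-\bar a_\lambda\|^2+V(\lambda)
 =(\kappa-1)\|y-\bar a_\lambda\|^2+\sum_a\lambda_a\|y-a\|^2 .
\]
Both functions are convex in $\lambda$.
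Their minima over $\lambda$ are $\dist(y,A)^2$ and $G(y)$, respectively, and $F_1\le F_2$.
The set $\{F_\kappa<t\}$ is open in $\R^d\times\Delta$ and projects onto $\{\min_\lambda F_\kappa<t\}$ with convex fibres.
A partition of unity gives a continuous section, and linear interpolation in the fibres shows that the projection is a homotopy equivalence.
The map
\[
 (y,\lambda)\mapsto\bigl(\bar a_\lambda+(y-\bar a_\lambda)/\sqrt2,\ \lambda\bigr)
\]
is a homeomorphism from $\{F_1<t\}$ onto $\{F_2<t\}$.
The projections and this homeomorphism commute with the inclusions in $t$, which proves (i).

(ii) Let $D(x)$ be the convex hull of the points of $A$ nearest to $x$.
If $a$ and $a'$ are nearest to $x$ and $x'$, respectively, then $\langle x-x',a-a'\rangle\ge0$.
Hence
\begin{equation}\label{monotone}
 \langle x-x',p-p'\rangle\ge0,\qquad p\in D(x),\ p'\in D(x').
\end{equation}
Let $\lambda$ minimize $F_2(y,\cdot)$, and put $p=\bar a_\lambda$ and $x=2y-p$.
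The derivative of $F_2$ in $\lambda_a$ is $\|a-x\|^2$ plus a term independent of $a$.
Thus $\lambda$ is supported on the points nearest to $x$, and $p\in D(x)$.
For two such triples $(y,x,p)$ and $(y',x',p')$, (\ref{monotone}) gives
\[
 \|(x-p)-(x'-p')\|\le\|(x+p)-(x'+p')\|=2\|y-y'\|.
\]
In particular, $p$ is determined by $y$.
All minimizers therefore give the same gradient of $F_2$ in $y$, so $G$ is differentiable, with
\begin{equation}\label{gradient}
 \nabla G(y)=4(y-p)=2(x-p)=4(x-y).
\end{equation}
This proves (ii).

(iii) Let $\lambda$, $x_0$ and $p_0$ correspond to $y_0$.
We have $\|x_0-p_0\|\le1/2$, and
\[
 \dist(x_0,A)^2=V(\lambda)+\|x_0-p_0\|^2\ge G(y_0)\ge1/2 .
\]
Every point $a$ nearest to $x_0$ therefore satisfies $\|a-p_0\|\ge1/5$.
By Carath\'eodory's theorem, $p_0$ is a convex combination of such points in which some $a$ has weight at least $1/(d+1)$.
Then $p_0\pm(a-p_0)/d\in D(x_0)$.
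With $v$ the direction of $a-p_0$, this gives $p_0\pm v/(5d)\in D(x_0)$.

Let $x$ and $p$ correspond to $y$.
Applying (\ref{monotone}) with both signs, we get
\[
 \frac{1}{5d}|\langle x-x_0,v\rangle|\le\langle x-x_0,p-p_0\rangle
 \le\frac14\|(x-x_0)+(p-p_0)\|^2=\|y-y_0\|^2 .
\]
By (\ref{gradient}), $s(y)=\langle y-x_0,v\rangle$ and $\langle\nabla G(y),v\rangle+4s(y)=4\langle x-x_0,v\rangle$.
This proves (\ref{ridge}).
\end{proof}

Let $\mathcal J$ be the collection of the nonempty intervals $J\cap(1,4]$, where $J$ is a bounded bar of $G$.
The unbounded bar contributes $1\le CN$ to (\ref{main}).
By Lemma \ref{lem:G}(i), it remains to prove
\begin{equation}\label{goal}
 \sum_{J\in\mathcal J}|J|^{n/2}\le CN.
\end{equation}

\subsection{Spline approximation}

We expand $G$ over dyadic scales and discard the small terms, as is usual in nonlinear approximation \cite{devore}.
Let $\chi$ be the tensor product cubic B-spline.
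It is of class $C^2$, is supported in $[-2,2]^d$, and is a polynomial of degree at most $3d$ on each unit lattice cube.
Its integer translates sum to one.

For a dyadic number $\ell$ and $z\in\ell\Z^d$, let $\chi_{z,\ell}(y)=\chi((y-z)/\ell)$.
Let $P_{z,\ell}$ be the $L^2$ projection of $G$, on the support of $\chi_{z,\ell}$, onto the polynomials of degree at most two.
Put $S_\ell=\sum_z\chi_{z,\ell}P_{z,\ell}$.
The map $G\mapsto S_\ell$ is linear and local, and it reproduces these polynomials.
Subtracting the first order Taylor polynomial of $G$ at a point and using Lemma \ref{lem:G}(ii), we obtain
\begin{equation}\label{Sl}
 |S_\ell-G|\le C\ell^2,\qquad\|\nabla S_\ell-\nabla G\|\le C\ell .
\end{equation}

We call $Q=z+[-10\ell,10\ell]^d$ a \emph{block} of scale $\ell(Q)=\ell$, and define
\[
 w_Q=\chi_{z,\ell}\,(P_{z,\ell}-S_{2\ell}),\qquad
 \alpha(Q)=\ell^{-d-2}\inf_{\deg P\le2}\int_Q|G-P| .
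\]
The sum of $w_Q$ over the blocks of scale $\ell$ is $S_\ell-S_{2\ell}$.
The function $w_Q$ depends linearly on the restriction of $G$ to $Q$, and vanishes if that restriction is a polynomial of degree at most two.
All norms on these polynomials are equivalent, so
\begin{equation}\label{wQ}
 |w_Q|+\ell\|\nabla w_Q\|\le C\ell^2\alpha(Q).
\end{equation}
Moreover, $\alpha(Q)\le C$ by Lemma \ref{lem:G}(ii).

Let $\delta\le\ell_0$ be dyadic numbers.
A block is \emph{$\delta$-large} if
\begin{equation}\label{large}
 \delta\le\ell(Q)\le\ell_0\quad\mbox{and}\quad\alpha(Q)>\bigl(\delta/\ell(Q)\bigr)^{5/2}.
\end{equation}
Let
\[
 G_\delta=S_{2\ell_0}+\sum_{Q\ \delta\text{-large}}w_Q .
\]
This sum is locally finite.
If all blocks with $\delta\le\ell(Q)\le\ell_0$ were kept, the result would be $S_\delta$.
By (\ref{wQ}), the omitted terms of scale $\ell$ contribute at most $C\delta^2(\delta/\ell)^{1/2}$ to the function and $C\delta(\delta/\ell)^{3/2}$ to its gradient.
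Summing over $\ell\ge\delta$ and using (\ref{Sl}), we get
\begin{equation}\label{approx}
 |G_\delta-G|\le C_1\delta^2,\qquad\|\nabla G_\delta-\nabla G\|\le C_1\delta ,
\end{equation}
where $C_1$ depends on $d$ but not on $\ell_0$.

We now fix
\[
 \Lambda=40\sqrt d+2C_1,\qquad\sigma=\frac{1}{60\,d^{3/2}},\qquad C_2=13(1+\sqrt d)\Lambda,
\]
and let $\ell_0$ be the largest dyadic number with $C_2\ell_0\le\sigma$.
In particular, $2C_1\ell_0\le1/2$.

\subsection{Nearly critical points}

For $0\le\ell\le\ell_0$, a point $y_0$ is \emph{$\ell$-critical} if
\[
 1/2\le G(y_0)\le5,\qquad\|\nabla G(y_0)\|\le2C_1\ell .
\]
A block $Q$ with $\ell(Q)\le\ell_0$ is \emph{active} if it contains an $\ell(Q)$-critical point.
We choose one such point $y_Q$ for each active block.

Partition $\R^d$ into grid cubes $W$ of side $\sigma$.
For each $\ell_0$-critical point $y_0$, fix a vector $v$ as in Lemma \ref{lem:G}(iii) and an index $j$ with $|v_j|\ge d^{-1/2}$.
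The \emph{class} of $y_0$ is the pair $(W,j)$, where $y_0\in W$.
Since $\{G\le5\}\subset A_3$, there are at most $CN$ classes.

Consider one class, and number the coordinates so that $j=d$.
Write $y=(y',y_d)$ with $y'\in\R^n$.
Write the closed cube concentric with $W$ and of side $3\sigma$ as $W'\times W''$, with $W'\subset\R^n$.
Define
\begin{equation}\label{m}
 m(y')=\min_{y_d\in W''}\|\nabla G(y',y_d)\|,\qquad y'\in\R^n.
\end{equation}
This function is $4$-Lipschitz.
It does not depend on the scale, and this is what allows us to sum over all scales without a logarithmic loss.

\begin{lemma}\label{lem:graph}
Let $y_0$ be an $\ell$-critical point of this class, and let $s$ be as in Lemma \ref{lem:G}{\rm (iii)}.
Write the hyperplane $\{s=0\}$ as the graph $y_d=\psi(y')$, and put $F(y')=G(y',\psi(y'))$.
If $\|y'-y_0'\|\le12\Lambda\ell$, then
\begin{align}
 |y_d-\psi(y')|&\le C\bigl(\|\nabla G(y',y_d)\|+\ell^2\bigr)\quad\mbox{for all }y_d\in W'',\label{height}\\
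 \|\nabla F(y')\|&\le C\bigl(m(y')+\ell^2\bigr).\label{slope}
\end{align}
\end{lemma}

\begin{proof}
We have $\|\nabla\psi\|\le\sqrt d$ and $|s(y_0)|\le C_1\ell/2$.
Hence $(y',\psi(y'))$ is within distance $C_2\ell\le\sigma$ of $y_0$.
Put $u=|y_d-\psi(y')|$.
Then $u\le3\sigma$, $\|y-y_0\|\le u+C_2\ell$ and $|s(y)|\ge u/\sqrt d$.
By (\ref{ridge}),
\[
 \frac{4u}{\sqrt d}\le\|\nabla G(y)\|+40d\,u^2+40d\,C_2^2\ell^2 .
\]
The choice of $\sigma$ gives $40d\,u^2\le2u/\sqrt d$, and (\ref{height}) follows.

Now take $y_d$ at which the minimum in (\ref{m}) is attained.
By (\ref{height}) and Lemma \ref{lem:G}(ii), $\|\nabla G(y',\psi(y'))\|\le C(m(y')+\ell^2)$.
This gives (\ref{slope}).
\end{proof}

\begin{lemma}\label{lem:packing}
For $q>n/(n+1)$, there is a constant $C_{d,q}$ such that
\[
 \sum_{Q\ \mathrm{active}}\ell(Q)^n\alpha(Q)^q\le C_{d,q}\,N .
\]
\end{lemma}

\begin{proof}
Since $\alpha(Q)\le C$, we may assume that $q\le1$.
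It suffices to bound by a constant the sum over the blocks $Q$ for which $y_Q$ is in a given class.
For such a block, of scale $\ell$, let $B_Q\subset\R^n$ be the ball with centre $y_Q'$ and radius $\Lambda\ell$.
The concentric ball $6B_Q$ lies in $W'$.

Suppose that $6B_Q$ meets $6B_{\widetilde Q}$, where $\widetilde Q$ has the same class and scale.
Applying (\ref{height}) with $y_0=y_Q$ and $y=y_{\widetilde Q}$, we get $\|y_{\widetilde Q}-y_Q\|\le C\ell$.
Thus the balls $6B_Q$ of a given scale have bounded overlap, and there are at most $C\ell^{-n}$ of them.

Next we estimate $\alpha(Q)$.
Let $v$, $s$ and $F$ be associated with $y_Q$.
For $y\in Q$, let $\hat y=y-s(y)v$ be the projection of $y$ onto $\{s=0\}$.
Then $|s(y)|\le C\ell$, and $\hat y'\in B_Q$ by the choice of $\Lambda$.
Integrating (\ref{ridge}) from $\hat y$ to $y$ gives
\[
 \bigl|G(y)+2s(y)^2-F(\hat y')\bigr|\le C\ell^3 .
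\]
The image of Lebesgue measure on $Q$ under $y\mapsto\hat y'$ has density at most $C\ell$, because $|v_d|\ge d^{-1/2}$.
Take $P=\bar F-2s^2$ in the definition of $\alpha(Q)$, where $\bar F$ is the mean of $F$ on $B_Q$.
The Poincar\'e inequality and (\ref{slope}) yield
\begin{equation}\label{alpha}
 \alpha(Q)\le C\ell^{-n-2}\int_{B_Q}|F-\bar F|+C\ell
 \le C\ell^{-n-1}\int_{B_Q}m+C\ell .
\end{equation}

For each dyadic $h\le1$, let $\Gamma_h$ be a maximal $h$-separated subset of $\{y'\in W'\mid h<m(y')\le2h\}$.
The balls of radius $h/8$ about its points are disjoint, and $h/2\le m\le5h/2$ on them.
These balls therefore have bounded overlap even as $h$ varies.
They lie in a set of bounded diameter, so
\begin{equation}\label{nets}
 \sum_hh^n\,\#\Gamma_h\le C .
\end{equation}
On $B_Q$ we have $m\le2C_1\ell+4\Lambda\ell\le5\Lambda\ell\le1$.
Hence
\[
 \int_{B_Q}m\le C\sum_{h\le5\Lambda\ell}h^{n+1}\,\#(\Gamma_h\cap6B_Q).
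\]
We substitute this into (\ref{alpha}).
Since $t\mapsto t^q$ is subadditive and $k^q\le k$ for nonnegative integers $k$,
\[
 \ell^n\alpha(Q)^q\le C\sum_{h\le5\Lambda\ell}h^n\Bigl(\frac h\ell\Bigr)^{q(n+1)-n}\#(\Gamma_h\cap6B_Q)+C\ell^{n+q}.
\]
Sum first over the blocks of scale $\ell$, using bounded overlap, and then over $\ell$.
The result is at most
\[
 C\sum_hh^n\,\#\Gamma_h\sum_{\ell\ge h/(5\Lambda)}\Bigl(\frac h\ell\Bigr)^{q(n+1)-n}+C\sum_{\ell\le\ell_0}\ell^q .
\]
This is bounded, by (\ref{nets}) and the assumption $q(n+1)>n$.
\end{proof}

\subsection{Counting the bars}

Let $M(\delta)$ be the number of blocks that are both active and $\delta$-large.

\begin{lemma}\label{lem:count}
For dyadic $\delta\le\ell_0$,
\[
 \#\{J\in\mathcal J\mid|J|>4C_1\delta^2\}\le C\bigl(N+M(\delta)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\widehat G$ be the sum of $S_{2\ell_0}$ and the functions $w_Q$ with $Q$ active and $\delta$-large.
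Let $\mathcal D$ be the following family of half-open dyadic cubes: those of side $2\ell_0$ that meet $\{G\le5\}$, and, for each of the $M(\delta)$ blocks, the $4^d$ cubes of side $\ell(Q)$ that make up the support of the corresponding spline $\chi_{z,\ell}$.
Then $\#\mathcal D\le C(N+M(\delta))$.

For $D\in\mathcal D$, let $D^*$ be $D$ with all smaller members of $\mathcal D$ removed.
The sets $D^*$ cover $\{G\le5\}$.
A term of $\widehat G$ whose scale is at least the side of $D$ is a polynomial on $D$, and a term of smaller scale vanishes on $D^*$.
Hence $\widehat G$ agrees on $D^*$ with a single polynomial $R_D$ of degree at most $6d+2$.
The set $D^*$ is a finite union of half-open cubes and $\widehat G$ is $C^2$, so the first two derivatives also agree at every point of $D^*$.

By Sard's theorem, there are arbitrarily small $\xi\in\R^d$ that are regular values of all the maps $\nabla R_D$.
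Put $g(y)=G_\delta(y)-\langle\xi,y\rangle$.
Since $G$ grows quadratically, $g$ is proper and bounded below.
There is also a ball, independent of $\xi$ for $\|\xi\|\le1$, outside which $g$ and $G$ both exceed $5$.
We take $\xi$ so small that (\ref{approx}) gives, on this ball,
\[
 |g-G|\le2C_1\delta^2\le1/2,\qquad\|\nabla g-\nabla G\|\le2C_1\delta .
\]

Let $y$ be a critical point of $g$ with $1\le g(y)\le4$.
Then $y$ is $\delta$-critical, so every $\delta$-large block containing $y$ is active.
Thus $G_\delta=\widehat G$ near $y$, and $y$ is a nondegenerate solution of $\nabla R_D=\xi$ for some $D$.
By B\'ezout's theorem, $g$ has at most $(6d+1)^d\,\#\mathcal D$ critical points with values in $[1,4]$, and all of them are nondegenerate.

Let $T(t)=\min\{\max\{t,1\},4\}$.
The bounded bars of $T\circ G$ are the members of $\mathcal J$, and $|T\circ g-T\circ G|\le2C_1\delta^2$ on $\R^d$.
By stability, it suffices to bound the number of bars of $T\circ g$.
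By Morse theory for $C^2$ functions \cite[Chapter 8]{mw}, this barcode is finite, and its endpoints in $(1,4)$ correspond one to one with the critical points of $g$ with values in $(1,4)$.
A bounded bar with no such endpoint is $(1,4]$.
The number of these is at most the rank of $H_*(\{g<3/2\})\to H_*(\{g<4\})$.
This map factors through $H_*(\{G<2\})\to H_*(\{G<3\})$, whose rank is at most $CN$ by (\ref{long}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $d\ge3$]
The members of $\mathcal J$ have length at most $3$, and $\ell_0$ depends only on $d$.
Summing over dyadic $\delta$ and using Lemma \ref{lem:count}, we have
\[
 \sum_{J\in\mathcal J}|J|^{n/2}
 \le C\sum_{\delta\le\ell_0}\delta^n\,\#\{J\in\mathcal J\mid|J|>4C_1\delta^2\}
 \le CN+C\sum_{\delta\le\ell_0}\delta^nM(\delta).
\]
By (\ref{large}), a block $Q$ can be $\delta$-large only if $\delta<\ell(Q)\alpha(Q)^{2/5}$.
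Therefore,
\[
 \sum_{\delta\le\ell_0}\delta^nM(\delta)\le C\sum_{Q\ \mathrm{active}}\ell(Q)^n\alpha(Q)^{2n/5}.
\]
For $n\ge2$ we have $2n/5>n/(n+1)$, and Lemma \ref{lem:packing} gives (\ref{goal}).
\end{proof}

\subsection{The planar case}\label{subsec:plane}

For $n=1$ the exponent $2n/5$ is outside the range of Lemma \ref{lem:packing}, and we use duality instead.

\begin{proof}[Proof of Theorem \ref{thm:main} for $d=2$]
Bars of degree $0$ start at $0$, so at most $\beta_0(A_1)\le CN$ of them contribute to $\mathcal J$.
By (\ref{long}), at most $CN$ of the contributing bars of $G$ end after $9/2$.
We count the remaining bars, which have degree $1$.

The function $G$ is semialgebraic.
By Alexander duality, the rank of $H_1(\{G<t\})\to H_1(\{G<t'\})$ is the number of bounded components of $\{G\ge t\}$ that meet $\{G\ge t'\}$.
Let $\varepsilon>0$ be small.
For each integer $k$ with $1\le k\varepsilon\le9/2-\varepsilon$, consider the bounded components of $\{G\ge k\varepsilon\}$ on which the maximum of $G$ lies in $[(k+1)\varepsilon,(k+2)\varepsilon)$.
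Mark one maximum point in each.
The number of these components is the number of bars of degree $1$ that contain $k\varepsilon$ and $(k+1)\varepsilon$ but not $(k+2)\varepsilon$.
Hence the number of remaining bars with length at least $2\varepsilon$ in $(1,4]$ is at most the number of marked points.

Every marked point is $0$-critical.
Moreover, $G$ oscillates by at least $\varepsilon$ on any path that joins two marked points.
To see this, let their indices be $k\le k'$.
If the path stayed in $\{G\ge k\varepsilon\}$, the two points would be in the same component of this set, which forces $k'=k$ and then equality of the points.

Order the marked points of one class by the coordinate $y'$.
Let $y_0$ and $y_1$ be consecutive, and put $\ell=y_1'-y_0'$.
At most $C\varepsilon^{-2/5}$ such pairs have $\ell>\varepsilon^{2/5}$.
For any other pair, apply Lemma \ref{lem:graph} at $y_0$.
Join $y_0$ to $(y_1',\psi(y_1'))$ along the graph of $\psi$, and then to $y_1$ by a vertical segment, whose length is at most $C\ell^2$ by (\ref{height}).
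By (\ref{slope}) and Lemma \ref{lem:G}(ii),
\[
 \varepsilon\le C\int_{y_0'}^{y_1'}m+C\ell^3 .
\]
Since $\ell^3\le\varepsilon^{6/5}$, the integral is at least $c\varepsilon$ once $\varepsilon$ is below an absolute constant.
The same is true of the integral of $m\mathbf 1_{\{m\le\sqrt\varepsilon\}}$.
Indeed, $m(y_0')=0$ and $m$ is $4$-Lipschitz.
If $m$ exceeds $\sqrt\varepsilon$ on the interval, it therefore lies between $\sqrt\varepsilon/2$ and $\sqrt\varepsilon$ on a subset of length at least $\sqrt\varepsilon/8$.

The class thus contains at most
\[
 C\varepsilon^{-2/5}+C\varepsilon^{-1}\int_{W'}m\,\mathbf 1_{\{m\le\sqrt\varepsilon\}}
\]
marked points.
Multiply this by $\sqrt\varepsilon$ and sum over small dyadic $\varepsilon$.
The result is bounded, because $\sum_{\varepsilon\ge m^2}m/\sqrt\varepsilon\le C$ for $m>0$.
There are at most $CN$ classes, and (\ref{goal}) follows.
\end{proof}

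\subsection{Consequences of the upper bound}

\begin{proof}[Proof of Corollary \ref{cor:total}]
Let $I$ be a bounded bar with right endpoint $e\le\diam A$.
For $e/2\le r\le3e/4$, we have $|I\cap[r,2r]|\ge\min\{|I|,e/4\}\ge|I|/4$.
Hence
\[
 |I|^p\le\frac{4^p}{\log(3/2)}\int_0^{\diam A}|I\cap[r,2r]|^p\,\frac{\dd r}{r}.
\]
Sum over $I$ and apply (\ref{main}) with the exponent $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
For finite $A$, the integral in (i) equals $\sum_{I\in\B_i(A)}|I\cap[r,2r]|$.
Since $(d-1)/2\le1$, Theorem \ref{thm:main} gives the bound.
For compact $A$, take increasing finite subsets $A^{(k)}$ with dense union.
Then $A_s$ is the increasing union of the open sets $A^{(k)}_s$, and its homology is the direct limit of theirs.
Thus $\beta_i(A_s)$ is measurable in $s$ and is at most $\liminf_k\beta_i(A^{(k)}_s)$.
Fatou's lemma proves (i).
Part (ii) follows from (\ref{sharp}) with $p=1$ and from Section \ref{subsec:nonintegrable}.
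\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimension}{\rm (i)}]
Let $p>\max\{\dimB(X),(d-1)/2\}$, and choose $p'$ with $\dimB(X)<p'<p$.
For finite $A\subset X$, we have $\Vol(A_r)\le\Vol(X_r)=O(r^{d-p'})$ as $r\to0$.
The right-hand side of (\ref{allscales}) is therefore bounded independently of $A$.
\end{proof}

\subsection{Lower bound for the dimension}

A nondegenerate simplex is \emph{well-centred} if its circumcentre lies in its relative interior.
This is an open condition on the vertices.
For a well-centred $(i+1)$-simplex, the smallest ball that contains the vertices is the circumball, and every proper subset of the vertices lies in a smaller ball.
By the nerve theorem, its vertex set has a bar of degree $i$.

\begin{lemma}\label{lem:simplex}
Let $1\le i\le d-1$, and let $Y\subset\R^d$ be nonempty.
Suppose that every nonempty relatively open subset of $Y$ has Hausdorff dimension greater than $\theta_i$.
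Then $Y$ contains the vertices of a well-centred $(i+1)$-simplex.
\end{lemma}

\begin{proof}
Any two distinct points form a well-centred $1$-simplex.
Suppose that $a_0,b_1,\ldots,b_k\in Y$ form a well-centred $k$-simplex, where $1\le k\le i$.
We will replace $a_0$ by two nearby points.

Place the origin at the circumcentre of $b_1,\ldots,b_k$.
Let $L$ be their affine hull, now a linear space of dimension $k-1$, and let $R=\|b_j\|$.
Write a point $a$ near $a_0$ as $a=u+\rho\omega$, where $u\in L$, $\rho>0$, and $\omega$ lies in the $(d-k)$-dimensional unit sphere of $L^\perp$.
A point $z\in L^\perp$ is equidistant from $a$ and the $b_j$ exactly when
\[
 \langle z,\omega\rangle=t,\qquad\mbox{where}\quad t=\frac{\|u\|^2+\rho^2-R^2}{2\rho}.
\]
Thus the circumcentre of $a,b_1,\ldots,b_k$ is $t\omega$, and its barycentric coordinate at $a$ is $t/\rho\in(0,1)$.
Since $\partial t/\partial\rho=1-t/\rho>0$, we can use $(u,t,\omega)$ as smooth coordinates near $a_0$.

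Let $a$ and $a'$ be near $a_0$, and suppose that
\begin{equation}\label{split}
 |t-t'|<\tfrac12\min\{t,t'\}\,\|\omega-\omega'\|^2 .
\end{equation}
Then $\omega$ and $\omega'$ are linearly independent.
With $\kappa=\langle\omega,\omega'\rangle$, the circumcentre of $a,a',b_1,\ldots,b_k$ is $\mu\omega+\mu'\omega'$, where
\[
 \mu=\frac{t-\kappa t'}{1-\kappa^2},\qquad
 \mu'=\frac{t'-\kappa t}{1-\kappa^2},\qquad
 \mu+\mu'=\frac{t+t'}{1+\kappa}.
\]
Its barycentric coordinates at $a$ and $a'$ are $\mu/\rho$ and $\mu'/\rho'$, and these are positive by (\ref{split}).
The other coordinates $\nu_j$ are determined by
\[
 \sum_j\nu_j=1-\frac\mu\rho-\frac{\mu'}{\rho'},\qquad
 \sum_j\nu_jb_j=-\frac\mu\rho u-\frac{\mu'}{\rho'}u' .
\]
As $a,a'\to a_0$ subject to (\ref{split}), the right-hand sides tend to $1-t_0/\rho_0$ and $-(t_0/\rho_0)u_0$.
The $\nu_j$ therefore tend to the corresponding coordinates for the original simplex, which are positive.
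Hence, in a small neighbourhood $U$ of $a_0$, any pair that satisfies (\ref{split}) gives a well-centred $(k+1)$-simplex.

Suppose that $Y\cap U$ contains no such pair.
Then $\|\omega-\omega'\|=O(|t-t'|^{1/2})$ on $Y\cap U$.
Dividing the range of $t$ into intervals of length $h^2$, we cover $Y\cap U$ by $O(h^{-(k-1)}h^{-2})$ balls of radius $h$.
Using intervals of length $h$ instead, we cover it by $O(h^{-(k-1)}h^{-1}h^{-(d-k)/2})$ such balls.
Its dimension is then at most $\theta_k\le\theta_i$, a contradiction.
Induction on $k$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $\theta_i<\gamma<d$.
For every sufficiently large integer $K$ there is $c_K>0$ with the following property.
Every $1$-separated set of at least $K^\gamma$ points in $[0,K]^d$ has a subset with a bar of degree $i$ and length at least $c_K$.
\end{lemma}

\begin{proof}
We first show that, for large $K$, each such set contains the vertices of a well-centred $(i+1)$-simplex.
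We use a blow-up argument of the type in \cite{furstenberg}.
Suppose that $Y^K$ is a counterexample for a sequence $K\to\infty$, and fix $\theta_i<\gamma'<\gamma$.
Among the closed balls $B$ of radius $R\ge1$, choose one that maximizes $\#(Y^K\cap B)/R^{\gamma'}$.
The maximum is at least $cK^{\gamma-\gamma'}$ and at most $CR^{d-\gamma'}$, so $R\to\infty$.

Rescale $B$ to the unit ball, and consider the uniform probability measure on the image of $Y^K\cap B$.
By maximality, it gives mass at most $\rho^{\gamma'}$ to each ball of radius $\rho\ge1/R$.
A weak limit of these measures satisfies the same bound for all $\rho>0$.
By the mass distribution principle, the support of the limit satisfies the assumption of Lemma \ref{lem:simplex}.
It therefore contains the vertices of a well-centred $(i+1)$-simplex.
Being well-centred is an open condition and is invariant under similarities, so some $Y^K$ also contains such vertices.
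This is a contradiction.

Now fix a large $K$.
The $1$-separated tuples of $\lceil K^\gamma\rceil$ points in $[0,K]^d$ form a compact set.
The greatest length of a bar of degree $i$, taken over all subsets of a tuple, is positive on this set, and it is continuous by stability.
Its minimum is the required $c_K$.
\end{proof}

The last step, which assembles local configurations, follows the scheme of \cite{schweinhart}.

\begin{proof}[Proof of Theorem \ref{thm:dimension}{\rm (ii)}]
We may assume that $X\subset[0,1)^d$.
Fix $\theta_i<\gamma<p<\dimB(X)$, and take $K$ as in Lemma \ref{lem:finite} with $2^dK^\gamma<K^p$.
Let $N_j$ be the number of half-open grid cubes of side $K^{-j}$ that meet $X$.
Call such a cube \emph{rich} if at least $2^dK^\gamma$ of its $K^d$ subcubes meet $X$, and let $R_j$ be the number of rich cubes.
Then
\[
 N_{j+1}\le2^dK^\gamma N_j+K^dR_j .
\]
If $R_jK^{-pj}$ were bounded, $N_jK^{-pj}$ would be bounded too, which contradicts $p<\dimB(X)$.
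Hence $\sup_jR_jK^{-pj}=\infty$.

In a rich cube, at least $K^\gamma$ of the subcubes that meet $X$ have indices of the same parity in every coordinate.
Choosing a point of $X$ in each of them gives a $K^{-j-1}$-separated set.
By Lemma \ref{lem:finite}, the rich cube contains a finite subset of $X$ with a bar of degree $i$ and length at least $c_KK^{-j-1}$.
This bar ends at or before $\sqrt d\,K^{-j}$.

Select at least $cR_j$ rich cubes at mutual distances at least $4\sqrt d\,K^{-j}$, and let $A$ be the union of the corresponding finite sets.
Their tubes are disjoint up to radius $2\sqrt d\,K^{-j}$, so all these bars belong to $\B_i(A)$.
Therefore,
\[
 \sum_{I\in\B_i(A)}|I|^p\ge c\,(c_K/K)^p\,R_jK^{-pj},
\]
which is unbounded in $j$.
Bars of degree $i$ have length at most $\sqrt d$, so the sums with smaller exponents are also unbounded.
Thus $\dimPH^i(X)\ge p$, and we let $p$ increase to $\dimB(X)$.
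\end{proof}

\end{document}
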